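# Compensated plasma model of level statistics with second-order corrections to random matrix theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\beta$-$h$ model describes level statistics between the ergodic and many-body localized regimes by a logarithmic repulsion cut off after $h$ neighbors. We determine how accurately it returns to random matrix theory at large $h$. An exact sum rule shows that the error is of first order in $1/h$: for $\beta=1$ the slope of the spacing distribution at the origin is $\pi^2/6+1/h+O(h^{-2}\log h)$. The corresponding correction in a disordered metal is of second order. We trace the first-order term to a single moment of the cutoff and remove it. The resulting compensated model has the same two parameters, repulsion exponent and compressibility, and it coincides with the $\beta$-$h$ model for $h\le2$. We prove, for every $\beta>0$, that its spacing ratios of any fixed order agree with random matrix theory up to $h^{-2}$ times a power of $\log h$.

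## I. Introduction

As disorder drives an interacting system towards many-body localization (MBL), its level statistics change from those of random matrix theory (RMT) to Poisson statistics. The crossover is usually followed through the spacing ratio [1] and its higher order versions

$$r^{(n)}_i=\min\left\{\frac{x_{i+2n}-x_{i+n}}{x_{i+n}-x_i},\ \frac{x_{i+n}-x_i}{x_{i+2n}-x_{i+n}}\right\},\tag{1}$$

where $x_i$ are the ordered levels.

Sierant and Zakrzewski [2] reproduced the distributions of these ratios in several systems with the $\beta$-$h$ model, an extension of the short-range plasma model [3,4] to real range $h$. A later comparison [5] found it more accurate than the $\beta$-Gaussian ensemble [6] and slightly more accurate than the Pechukas–Yukawa distribution. Its interpretation is that RMT holds on scales below $h$ spacings, so that $h$ measures the Thouless energy.

To our knowledge, the accuracy of this last statement has not been determined. Exact solutions are available for integer parameters [3,4,7], and the approach to RMT at large range has been seen numerically [4]. There is a natural benchmark. For a disordered metal whose Thouless energy is $g$ spacings, Kravtsov and Mirlin [8] found that the corrections to local RMT statistics begin at order $1/g^2$.

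In this work we show that the $\beta$-$h$ model misses this benchmark by a full order, and we construct a model with the same parameters that meets it.

Section II defines the model and states the results. Section III derives the sum rule and Section IV treats spacing ratios. Section V discusses consequences and limitations. The auxiliary bounds are proved in the Appendix.

## II. The compensated model

Place $N$ levels on a ring of length $N$ and set $x_{i+N}=x_i+N$. Write $s_l=x_{l+1}-x_l$ and $y_l=s_l-1$. A *bond* $e=(i,k)$ of length $k$ consists of the spacings $i,\dots,i+k-1$. Put
$$S_e=x_{i+k}-x_i,\qquad Y_e=S_e-k,$$
and write $S_k,Y_k$ for $e=(0,k)$.

Fix $\beta>0$. A *profile* $w_k\ge0$ defines a joint density on the simplex $s_l>0$, $\sum_ls_l=N$:

$$\mathcal P_w\propto\prod_{i=1}^N\prod_{k\ge1}\big(S_{(i,k)}/k\big)^{\beta w_k}.\tag{2}$$

By the product formula for the sine, $w\equiv1$ gives exactly the circular $\beta$-ensemble. We label it RMT. For $\beta=1,2$ and $N\to\infty$ it has the local statistics of the Gaussian orthogonal and unitary ensembles.

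The $\beta$-$h$ model has the profile
$$w^{(h)}_k=\min\{1,\max(0,h-k+1)\}.$$
We define the *compensated model* by

$$\hat w^{(h)}=2w^{(h_2)}-w^{(h_1)},\qquad h_1=\max\Big\{1,\frac{h-1}3\Big\},\qquad h_2=\frac{h+h_1}2 .\tag{3}$$

At large $h$ the repulsion is unchanged up to about $h/3$ neighbors, doubled from there to about $2h/3$, and absent beyond. The construction is in the spirit of Richardson extrapolation.

Both profiles have $w_1=1$, hence the same repulsion exponent $\beta$. Both have $\sum_kw_k=h$. By homogeneity, the partition function on a ring of length $L$ is then proportional to $L^{N(1+\beta h)-1}$, so both have the thermodynamic compressibility $1/(1+\beta h)$. For $1\le h\le2$ the profiles are identical.

They differ in the moment

$$I(w)=\sum_{k\ge1}\frac{1-w_k}{k^2}.$$

We have $I(w^{(h)})=(h+\frac12)^{-1}+O(h^{-3})$. For $h\ge4$, Eq. (3) gives $h_2+\frac12=2(h_1+\frac12)$, and therefore $I(\hat w^{(h)})=O(h^{-3})$.

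### A. Deviations from random matrix theory

Call a profile *admissible at scale $h$* if

- $w_k=1$ for $k\le h/4$, and $w_k=0$ for $k>3h$;
- $0\le w_k\le2$ and $\sum_k|w_{k+1}-w_k|\le3$.

For $h\ge4$ this class is convex and contains $w^{(h)}$, $\hat w^{(h)}$ and $\hat w^{(2h)}$. Asymptotic statements assume that $h$ exceeds an absolute constant. Implied constants never depend on $h$ or $N$.

Let $S_k^\pm=|x_{\pm k}-x_0|$, $s^\pm=S_1^\pm$, and $\partial=\partial/\partial x_0$. The RMT force on $x_0$, and the part of it missing from (2), are

$$F=\beta\sum_k\Big(\frac1{S_k^-}-\frac1{S_k^+}\Big),\qquad G=\beta\sum_k(1-w_k)\Big(\frac1{S_k^-}-\frac1{S_k^+}\Big).$$

With $P(s)$ the spacing distribution, we measure level repulsion by

$$J=\lim_{s\to0}\frac{P(s)}s\quad(\beta=1),\qquad J=(\beta-1){\sum_k}'\langle S_k^{-2}\rangle\quad(\beta>1).$$

A prime omits multiples of $N$. For every $\beta>0$ we also use

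$$T=(\partial+F)^2(s^-s^+)=-2+2F(s^+-s^-)+(F^2+\partial F)\,s^-s^+ .$$

This quantity is scale invariant, so it depends only on ratios of spacings.

**Theorem 1.**

(a) Let $\beta\ge1$ and $N\ge3$. For any finitely supported profile with $w_1=1$,

$$J=J_{\rm RMT}+{\sum_k}'(1-w_k)\langle S_k^{-2}\rangle+\frac{\langle G^2\rangle}{2\beta},\qquad J_{\rm RMT}=\frac{\beta\pi^2}6(1-N^{-2}).\tag{4}$$

(b) If $\beta\ge1$, $w$ is admissible and $N\ge h$, then $J-J_{\rm RMT}=I+O(h^{-2}+I^2\log h)$. In particular,

$$J-J_{\rm RMT}=\begin{cases}h^{-1}+O(h^{-2}\log h)&\text{for the $\beta$-$h$ model,}\\ O(h^{-2})&\text{for the compensated model.}\end{cases}$$

(c) For every $\beta>0$ we have $\langle T\rangle_{\rm RMT}=0$. If $w$ is admissible and $N\ge h$, then
$$\langle T\rangle=2\beta I\langle s^-s^+\rangle+O(h^{-2}\log h),\qquad\langle s^-s^+\rangle>0.3 .$$

A *ratio statistic* is a scale-invariant function $O$ of a fixed number of consecutive spacings that is Lipschitz in the variables $\log s_l$. Every Lipschitz function of $r^{(n)}$ is one.

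**Theorem 2.** For every $\beta>0$ and every ratio statistic $O$ there is a constant $C$ such that, for every admissible $w$,

$$\limsup_{N\to\infty}\big|\langle O\rangle_w-\langle O\rangle_{\rm RMT}\big|\le C(\log h)^C\big(|I(w)|+h^{-2}\big).\tag{5}$$

Up to logarithms, the error is thus at most $h^{-1}$ for the $\beta$-$h$ model and at most $h^{-2}$ for the compensated model.

### B. Fluctuation bounds

We write $A\lesssim B$ for $A\le CB$, and $A\prec B$ for $|A|\le C(\log h)^CB$. The norm $\|\cdot\|_p$ is that of $L^p(\mathcal P_w)$, with $p$ fixed.

Frequencies lie in $2\pi\mathbb Z/N$ with $|q|\le\pi$, and $\hat g(q)=\sum_lg_le^{iql}$. Define

$$b_k(q)=\sum_{l=0}^{k-1}e^{iql},\qquad\Omega=\sum_{k\le h/4}\frac{|b_k|^2}{k^2},\qquad\mathcal A=1+\beta\sum_kw_k\frac{|b_k|^2}{k^2}.$$

The same letters denote the corresponding convolution operators. Since $|b_k|\lesssim\min(k,1/|q|)$ and $|b_k|\ge2k/\pi$ for $k|q|\le\pi$, both $\Omega$ and $\mathcal A$ are comparable to $\min(h,1/|q|)$.

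For a function $X$ of the spacings, let $X_j$ be its translate by $j$ and set

$$\|X\|_*^2=\max_q\frac1N\operatorname{Var}\sum_{j=1}^Ne^{iqj}X_j .$$

**Lemma 1.** Let $w$ be admissible.

(a) For deterministic $g$,
$$\Big\|\sum_lg_ly_l\Big\|_p^2\lesssim\frac1N\sum_{q\ne0}\frac{|\hat g(q)|^2}{\Omega(q)} .$$
In particular, $\|Y_k\|_p^2\lesssim\log h+k/h$.

(b) If $N\ge h$ and $k\ge h/4$, then $\|k/S_k\|_8\lesssim1$.

(c) Suppose that

$$dX=\sum_jf_j\,d\log s_j+\sum_aV_a\,dY_{e_a},\tag{6}$$

with bonds of lengths $k_a\le10h$. Then
$$\|X\|_*\prec\sum_j\|f_j\|_2+\sum_a\sqrt{k_a}\,\|V_a\|_4 .$$
If $\langle V_a\rangle=0$, the term with index $a$ may be replaced by $\|V_a\|_*+h^{-10}\|V_a\|_4$.

(d) For $k\le10h$, the kernel of $\mathcal A^{-1}b_k$ has $\ell^1$ norm $O(\log h)$.

## III. Sum rule for level repulsion

We prove Theorem 1 using the identity behind Sutherland's ground state [9]. The square root of (2) with a sharp cutoff also appears as the ground state of truncated Calogero–Sutherland models [10].

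Since $\partial\log\mathcal P_w=F-G$, integration by parts gives $\langle(\partial+F)f\rangle=\langle Gf\rangle$ whenever $f\mathcal P_w$ vanishes at $s^\pm=0$. Apply this to $f=(\partial+F)\Phi$ and to $f=G\Phi$. The result is

$$\langle(\partial+F)^2\Phi\rangle=\langle\Phi\,(G^2-\partial G)\rangle,\tag{7}$$

where
$$-\partial G=\beta{\sum_k}'(1-w_k)\big[(S_k^-)^{-2}+(S_k^+)^{-2}\big].$$

The density is bounded by a multiple of $\prod_ls_l^\beta$. Hence all terms are integrable, and the boundary terms vanish, for $\Phi=s^-s^+$ when $\beta>0$ and for $\Phi=1$ when $\beta>1$.

For $\Phi=1$ and $\beta=1$, the singularities $(s^\pm)^{-2}$ cancel in $F^2+\partial F$, so the terms are again integrable. Now $F\simeq\mp1/s^\pm$ at the two endpoints, and each endpoint adds $-J$ to the right side of (7).

Next write
$$F=\frac{\beta\pi}N\sum_{j=1}^{N-1}\cot\frac{\pi(x_0-x_j)}N$$
and average over the choice of the level $x_0$. For three distinct levels, the three products of cotangents sum to $-1$. Using also $\cot^2=\csc^2-1$ and $(\pi/N)^2\csc^2(\pi x/N)=\sum_m(x+mN)^{-2}$, we get

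$$\langle F^2+\partial F\rangle=2\beta(\beta-1){\sum_k}'\langle S_k^{-2}\rangle-\frac{\beta^2\pi^2}3(1-N^{-2}).$$

At $\beta=1$ the first term is absent. Together with (7), this proves (4). The same calculation with $w\equiv1$ identifies $J_{\rm RMT}$ and gives $\langle T\rangle_{\rm RMT}=0$.

For the asymptotics, only $k>h/4$ contributes. We use

$$\frac1S=\frac1k-\frac Y{k^2}+\frac{Y^2}{k^2S},\qquad\frac1{S^2}=\frac1{k^2}-\frac{2Y}{k^3}+\frac{Y^2(2S+k)}{k^3S^2}.$$

Lemma 1(a,b) and $\langle Y\rangle=0$ give
$${\sum_k}'(1-w_k)\langle S_k^{-2}\rangle=I+O(h^{-2}).$$

They also show that $G$ differs from its part linear in $y$ by $O(h^{-2}\log h)$ in $L^4$. That linear part has a Fourier transform of modulus $\beta|\delta(q)|/|e^{iq}-1|$, where

$$\delta(q)=\sum_k\frac{1-w_k}{k^2}(2-2\cos kq).$$

Direct estimation gives $|\delta|\lesssim|q|$, and summation by parts gives $|\delta|\lesssim|I|+1/(h^2|q|)$. We use the first bound for $|q|\le1/h$ and the second for $|q|>1/h$. Lemma 1(a) then yields

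$$\|G\|_4^2\lesssim h^{-2}+I^2\log h .$$

This proves part (b).

For part (c), take $\Phi=s^-s^+$ in (7). The term with $G^2$ is $O(h^{-2}\log h)$, since $|I|\lesssim1/h$. Replacing $(S_k^\pm)^{-2}$ by $k^{-2}$ costs
$$O\Big(\sum_{k>h/4}k^{-3}\sqrt{\log h+k/h}\Big)=O\big(h^{-2}\sqrt{\log h}\big).$$
The lower bound on $\langle s^-s^+\rangle$ is shown in the Appendix. ∎

## IV. Higher order spacing ratios

We prove Theorem 2 by interpolating between profiles. Define

$$\mathcal C(X)=\sum_{j=1}^N\operatorname{Cov}(O,X_j).$$

This functional is linear and translation invariant. It vanishes on every $Y_e$, because $\sum_ly_l=0$. Cauchy–Schwarz and Lemma 1(c) give $\mathcal C(X)\prec\|X\|_*$.

Let $w,w'$ be admissible at scale $h$, and put $c=w'-w$. Along the path $w+tc$,

$$\frac d{dt}\langle O\rangle=\beta\sum_{h/4<k\le3h}c_k\,\mathcal C\big(\log(1+z_k)\big),\qquad z_k=Y_k/k.$$

Write $\log(1+z)=z-z^2/2+z^3/3+\rho$. Then
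$$d\rho=-z^3dz+z^4\sum_{l=0}^{k-1}\frac{s_l}{S_k}\,d\log s_l,$$
so $\|\rho\|_*\prec k^{-3}$. Therefore

$$\frac d{dt}\langle O\rangle+\frac\beta2\,\mathcal C(Q)-\frac\beta3\sum_k\frac{c_k}{k^3}\,\mathcal C(Y_k^3)\prec h^{-2},\qquad Q=\sum_kc_k\frac{Y_k^2}{k^2}.\tag{8}$$

Lemma 1(c) bounds $\|Y_k^2\|_*$ and $\|Y_k^3\|_*$ by $\sqrt k$ up to logarithms. This gives the crude estimate

$$\langle O\rangle_{w'}-\langle O\rangle_w\prec h^{-1/2}\qquad\text{for every }N.\tag{9}$$

In the next three subsections, $N$ is sufficiently large in terms of $h$. Averages are taken at an arbitrary point of the path, whose profile we again call $w$.

### A. Integration by parts

We use a version of the loop equations [11] adapted to spacings. Let $\varepsilon_l$ be polynomials in the spacings, and put
$$\varepsilon^*=\frac1N\sum_l\varepsilon_ls_l,\qquad\xi_l=s_l(\varepsilon_l-\varepsilon^*).$$
The field $\xi$ is tangent to the simplex and to its faces. With $\partial_l=\partial/\partial s_l$, its divergence within the simplex is $\sum_l\partial_l\xi_l+\varepsilon^*$. Hence

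$$\operatorname{div}\xi=-\sum_l\varepsilon_ly_l+\sum_ls_l\partial_l\varepsilon_l-\frac1N\sum_{j,l}s_js_l\partial_l\varepsilon_j ,\tag{10}$$

$$\xi\cdot\nabla\log\mathcal P_w=\beta\sum_ew_k\Big(\sum_{l\in e}\frac{\varepsilon_ls_l}{S_e}-\varepsilon^*\Big)=-\beta\sum_ew_k\frac{Y_e}k\sum_{l\in e}\frac{\varepsilon_ls_l}{S_e}.\tag{11}$$

The last step uses $\sum_i\sum_{l\in(i,k)}\varepsilon_ls_l=kN\varepsilon^*$.

Now let the $\varepsilon_l$ be translates of $\varepsilon_0$. Split $s_l/S_e$ into $1/k$ and a remainder, and define

$$\gamma_l=\sum_{e\ni l}w_k\Big(\frac{s_l}{S_e}-\frac1k\Big)\frac{Y_e}k .$$

Integrate by parts against $O$. Scale invariance means $\sum_ls_l\partial_lO=0$, so $\varepsilon^*$ drops out of $\xi\cdot\nabla O$. We obtain

$$\mathcal C\big(\varepsilon_0(\mathcal Ay)_0\big)=\Big\langle\sum_l\varepsilon_ls_l\partial_lO\Big\rangle-\beta\,\mathcal C(\varepsilon_0\gamma_0)+\mathcal C(s_0\partial_0\varepsilon_0)+O_h(N^{-1}).\tag{12}$$

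The error comes from the last term of (10). In our applications, $\varepsilon_0$ is a combination of products of a bounded number of $Y_e$, and the $\ell^1$ norm of its coefficients is bounded independently of $N$. Lemma 1(c) then bounds this error by $O_h(N^{-1})$. We take $N$ so large that it is below $h^{-2}$.

### B. Products of bond fluctuations

Let $\Theta_d$ be the supremum of $|\mathcal C(\Pi)|$ over products $\Pi$ of at most $d$ variables $Y_e$. The bonds may have any positions and any lengths up to $10h$. We have $\Theta_0=\Theta_1=0$.

For a function $g$ whose differential has the form (6), put

$$[g]=\|g\|_8+\sum_j\|f_j\|_8+\sum_a\sqrt{k_a}\,\|V_a\|_8 .$$

**Lemma 2.** If $\Pi$ has $d$ factors, then $\mathcal C(g\Pi)\prec[g](1+\Theta_d)$. If $\langle g\rangle=0$, then $\Theta_d$ may be replaced by $\Theta_{d-1}$.

*Proof.* We use Wick (Appell) products [12]. For a finite family of random variables with products $X_U=\prod_{a\in U}X_a$, they are defined recursively by
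$$X_U=\sum_{W\subseteq U}\langle X_{U\setminus W}\rangle\,{:}X_W{:},\qquad{:}X_\emptyset{:}=1 .$$
They have mean zero for $U\neq\emptyset$, and the derivative of ${:}X_U{:}$ with respect to $X_a$ is ${:}X_{U\setminus a}{:}$.

For $\Pi=Y_U$ this gives
$$d\,{:}gY_U{:}={:}Y_U{:}\,dg+\sum_{a\in U}{:}gY_{U\setminus a}{:}\,dY_a .$$
All fixed moments of the $Y_a$ are $\prec1$, and the coefficients in the last sum have mean zero. Lemma 1(c) therefore gives
$$\|{:}gY_U{:}\|_*\prec[g]+\sum_a\|{:}gY_{U\setminus a}{:}\|_* .$$
By induction, $\|{:}gY_U{:}\|_*\prec[g]$.

Finally, expand
$$gY_U=\sum_{W\subseteq U}\langle Y_{U\setminus W}\rangle\,{:}gY_W{:}+\sum_{W\subseteq U}\langle gY_{U\setminus W}\rangle\,{:}Y_W{:}\,.$$
The first sum contributes $\prec[g]$ to $\mathcal C$. The second is a combination of products of at most $d$ variables, with coefficients $\prec[g]$. Its only term of degree $d$ has coefficient $\langle g\rangle$. ∎

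**Lemma 3.** For every fixed $d$, $\Theta_d\prec1$.

*Proof.* Write $\Pi=Y_eV$, where $V$ has $d-1$ factors. By Lemma 1(d) there is a field
$$\varepsilon_l=\sum_nm_nV_{l+n},\qquad\sum_n|m_n|\lesssim\log h,$$
such that $\sum_l\varepsilon_l(\mathcal Ay)_l=\sum_j\Pi_j$. The left side of (12) is then $\mathcal C(\Pi)$.

The first term on the right is $\prec1$, since $s_l\partial_lO$ is bounded. The third is $\prec\Theta_{d-1}$, since $s_0=1+Y_1$ and $\partial_0\varepsilon_0$ has degree $d-2$.

For the second term we use

$$\Big(\frac{s_l}{S_e}-\frac1k\Big)\frac{Y_e}k=\frac{y_lY_e}{k^2}+g,\qquad g=-\frac{s_lY_e^2}{k^3}+\frac{s_l}{S_e}\frac{Y_e^3}{k^3}.$$

The differential of $s_l/S_e$ is a combination of $k$ forms $d\log s_j$ with bounded coefficients. Hence $[g]\prec k^{-2}$.

Apply Lemma 2 to $g$ times a translate of $V$. Apply its mean-zero version to $y_l$ times the remaining $d$ factors. Each bond then contributes $\prec k^{-2}(1+\Theta_{d-1})$. There are $k$ bonds of length $k$ containing a given spacing, so the sum over bonds costs only a factor $\log h$.

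Thus $\Theta_d\prec1+\Theta_{d-1}$, and the lemma follows by induction. ∎

By Lemma 3, the cubic term in (8) is $\prec h^{-2}$.

### C. The quadratic term

Put $\lambda=|I(w')-I(w)|+h^{-2}$, with $w,w'$ the endpoints of the path. We show that $\mathcal C(Q)\prec\lambda$.

We have $\sum_jQ_j=\sum_ly_l(Ky)_l$, where $K$ is convolution with
$$K_n=\sum_k\frac{c_k}{k^2}(k-|n|)_+ .$$
Choose $\varepsilon=\mathcal A^{-1}Ky$, so that the left side of (12) is $\mathcal C(Q)$. The third term on the right vanishes, because $\partial_0\varepsilon_0$ is constant.

The main step is to show that the increments $\eta_l=\varepsilon_{l+1}-\varepsilon_l$ are small. The second difference of $K$ equals $c_{|n|}/n^2$ for $n\ne0$, and $-2\sum_kc_k/k^2$ for $n=0$. Hence $f_n=K_{n+1}-K_n$ satisfies
$$\sum_n|\Delta^2f_n|\lesssim\lambda .$$

Enclose the support of $f$ in an interval whose length is a power of two and at most $20h$. Expand $f$ in the dyadic tent functions $(\kappa-|n-m|)_+$ of that interval. The coefficient of such a tent is

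$$\frac{2f_m-f_{m-\kappa}-f_{m+\kappa}}{2\kappa}=-\frac1{2\kappa}\sum_n(\kappa-|n-m|)_+\,\Delta^2f_n .$$

The absolute values of these coefficients sum to $O(\lambda)$ on each of the $O(\log h)$ dyadic scales.

Each tent is a translate of $b_\kappa*b_\kappa$. One factor turns $y$ into a bond variable, and the other combines with $\mathcal A^{-1}$ as in Lemma 1(d). Therefore

$$\eta_0=\sum_e\mu_eY_e,\qquad\sum_e|\mu_e|\prec\lambda,\tag{13}$$

with bonds of length at most $10h$.

By scale invariance, we may replace $\varepsilon_l$ by $\varepsilon_l-\varepsilon_1$ in the first term on the right of (12). By (13), that term is $\prec\lambda$.

For the second term, summation by parts within each bond $e=(i,k)$ gives

$$\sum_l\varepsilon_l\gamma_l=-\sum_ew_k\sum_{j=1}^{k-1}\eta_{i+j-1}\frac{a_jY_e}k,\qquad a_j=\frac{S_{(i,j)}}{S_e}-\frac jk .$$

Let $B_j=Y_{(i,j)}-jY_e/k$, so that $a_j=B_j/S_e$. Then

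$$\frac{a_jY_e}k=\frac{B_jY_e}{k^2}-\frac{B_jY_e^2}{k^3}+\frac{a_jY_e^3}{k^3},\qquad\Big[\frac{a_jY_e^3}{k^3}\Big]\prec k^{-2}.$$

Insert (13), and use Lemma 3 for the first two terms and Lemma 2 for the last. Each pair $(j,k)$ contributes $\prec\lambda k^{-2}$. Summing over $j<k\le3h$ gives $\mathcal C(\varepsilon_0\gamma_0)\prec\lambda$. Hence $\mathcal C(Q)\prec\lambda$.

### D. Passage to infinite range

Integrating (8), we find for $N$ sufficiently large in terms of $h$

$$\langle O\rangle_{w'}-\langle O\rangle_w\prec|I(w')-I(w)|+h^{-2}.\tag{14}$$

Apply (14) first to $w$ and $\hat w^{(h)}$. Then apply it to $\hat w^{(H)}$ and $\hat w^{(2H)}$ for $H=h,2h,\dots,2^{m-1}h$. Since $I(\hat w^{(H)})=O(H^{-3})$, the total is bounded by the right side of (5), uniformly in $m$.

For the remaining dyadic scales use (9), which holds for every $N$. Their sum tends to zero as $m\to\infty$, uniformly in $N$.

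At fixed $N$, the ratio of $\mathcal P_{\hat w^{(H)}}$ to the RMT density tends uniformly to one as $H\to\infty$. Indeed,
$$\sum_i\log\big(S_{(i,k)}/k\big)=O(N^3/k^2)\qquad\text{for }k\ge2N .$$
Letting $N\to\infty$ and then $m\to\infty$ proves Theorem 2. ∎

## V. Discussion and outlook

The first-order departure of a plasma model from RMT is governed by the moment $I(w)$. For the $\beta$-$h$ model the sum rule also gives a bound that is not asymptotic. Jensen's inequality in (4) yields, for $\beta\ge1$, $h\ge1$ and $N>h+1$,

$$J-J_{\rm RMT}\ge\frac1{h+1}-\frac{\pi^2}{6N^2}.$$

The values $\beta=1$, $h=10$ were fitted to the Heisenberg chain at disorder $W=1.8$ [5]. At these values and large $N$, the slope of $P(s)$ exceeds its RMT value by more than 5%.

Smoothing the cutoff does not help. If $w_k\le1$ for all $k$, every correction in (4) is nonnegative, and a range of order $h$ forces an error of order at least $1/h$. Some couplings must exceed their RMT value, as they do in (3).

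The compensated model achieves this with no additional parameter. Its corrections are of second order, up to logarithms, as in the Kravtsov–Mirlin result. All fits of Ref. [2] with $h\le2$ carry over to it unchanged.

Two questions remain open. First, we have proved a nonzero $1/h$ term for $J$ and for $T$, but not for an individual average $\overline r^{(n)}$. The statistic $T$ involves all levels and lies outside the class of Theorem 2, so for ratios of fixed order Theorem 2 supplies upper bounds only.

Second, we have not fitted the new model to numerical spectra, and the benchmark [8] concerns single-particle metals. Whether many-body spectra favor the compensated model on the ergodic side, where the two models differ, must be decided by such a comparison. The slope of $P(s)$ at fixed compressibility provides a direct test.

## Appendix: Proof of the fluctuation bounds

The density (2) is log-concave, so every linear function of the spacings has a log-concave law. We use two standard properties of such laws.

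- A centered variable has exponential tails on the scale of its standard deviation. Its fixed $L^p$ norms are therefore comparable.
- A nonnegative variable of mean one is dominated in convex order by a unit exponential variable [13].

The second property gives
$$\langle S_k^2\rangle\le2k^2,\qquad\Pr(S_k>tk)\le e^{1-t},\qquad\langle\log s\rangle>-0.578 .$$
Jensen's inequality then gives $\langle s^-s^+\rangle>e^{-1.156}>0.3$.

Call a bond *short* if its length $\kappa$ is at most $h/4$. The Hessian $\mathsf H$ of $-\log\mathcal P_w$ dominates $\beta\sum_{\rm short}(dS_e)^2/S_e^2$. The Brascamp–Lieb inequality [14] states that
$$\operatorname{Var}X\le\langle dX\cdot\mathsf H^{-1}dX\rangle .$$
See [15] for its use with spacing variables in Riesz gases. By Cauchy–Schwarz, any representation $dX=\sum_{\rm short}j_e\,dS_e$ gives

$$\operatorname{Var}X\le\beta^{-1}\sum_e\langle|j_e|^2S_e^2\rangle.\tag{A1}$$

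The square root of the right side is subadditive in $j$, so the terms of $dX$ can be treated separately.

Given a form $\sum_lg_l\,ds_l$, we may subtract the mean of $g$ over $l$, because $\sum_lds_l=0$. The choice $j_e=\kappa^{-2}\sum_{l\in e}(\Omega^{-1}g)_l$ then represents the form, and

$$\sum_e\kappa^2|j_e|^2=\frac1N\sum_{q\ne0}\frac{|\hat g(q)|^2}{\Omega(q)}.\tag{A2}$$

**(a)** For deterministic $g$, combine (A1), (A2) and the comparison of norms. The statement about $Y_k$ follows from

$$\frac1N\sum_{q\ne0}\frac{|b_k|^2}\Omega\lesssim\log h+\frac kh.\tag{A3}$$

This in turn follows from $|b_k|\lesssim\min(k,1/|q|)$ and $1/\Omega\lesssim\max(|q|,1/h)$.

**(b)** Let $k_0=\lceil h/4\rceil$ and $S=S_{k_0}$. In (10) and (11), take $\varepsilon$ to be the indicator of the bond $(0,k_0)$. Then
$$\operatorname{div}\xi=k_0-S,\qquad\xi\cdot\nabla\log\mathcal P_w\ge-\beta S\sum_kw_k,\qquad\xi\cdot\nabla S^{-p}\ge-pS^{-p}.$$
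For $p<k_0$, integration by parts gives
$$(k_0-p)\langle S^{-p}\rangle\le\Big(1+\beta\sum_kw_k\Big)\langle S^{1-p}\rangle .$$
Iterating, $\langle S^{-16}\rangle\lesssim1$.

For $k\ge k_0$ we have $S_k\ge S$. Part (a) and the exponential tails give $\Pr(S_k<k/2)\lesssim e^{-c\sqrt k}$. Cauchy–Schwarz on this event proves (b).

**(c)** We bound the variance of $\sum_je^{i\theta j}X_j$. Each term $f\,d\log s$ is represented on bonds of length one and contributes $N\|f\|_2^2$ to the sum in (A1).

A term $V\,dY_k$ produces a form with
$$|\hat g(q)|=|b_k(q)|\,\Big|\sum_je^{i(\theta+q)j}V_j\Big| .$$
Since $|b_k|^2/\Omega\lesssim k$ for $k\le10h$, Parseval's identity bounds the mean of (A2) by $CNk\|V\|_2^2$. If $\langle V\rangle=0$, then (A3) bounds it instead by $CN\|V\|_*^2\log h$.

It remains to replace $S_e^2$ in (A1) by $\kappa^2$. On the event $S_e\le C'\kappa\log h$ this costs a factor of order $\log^2h$. The complement has probability at most $e\,h^{-C'}$.

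The map from $V$ to $j$ is a convolution. Its symbol is a ratio of trigonometric polynomials with denominator $\Omega\ge1$, and has $C^1$ norm $h^{O(1)}$. Its kernel therefore has $\ell^1$ norm $h^{O(1)}$, so $\|j_e\|_4\le h^{O(1)}\|V\|_4$. By Hölder's inequality, the complement contributes at most $Nh^{-20}\|V\|_4^2$ once $C'$ is large. This proves (c).

**(d)** We first show that $|\mathcal A'(q)|\lesssim\min(h,1/|q|)^2$. For $|q|\le1/h$ this follows by termwise differentiation. For $|q|>1/h$, write
$$\mathcal A-1=\frac{\beta D}{4\sin^2(q/2)},\qquad D=\sum_kw_k\frac{2-2\cos kq}{k^2}=O(|q|).$$
Here $D'=2\sum_kw_k\sin(kq)/k=O(1)$, because $w$ has bounded variation and the partial sums of $\sum_k\sin(kq)/k$ are uniformly bounded. The bound on $\mathcal A'$ follows.

Take a smooth dyadic partition of unity with $O(\log h)$ pieces. One piece is supported in $|q|\le2/h$, and we assign it the width $\sigma=1/h$. Each of the others is supported where $|q|$ is comparable to some $\sigma\ge1/h$.

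On the first piece, $b_k/\mathcal A$ is $O(1)$ with derivative $O(1/\sigma)$. On the others, the same holds for $1/[(e^{iq}-1)\mathcal A]$. The remaining factor $e^{ikq}-1$ at most doubles the $\ell^1$ norm.

The Carlson–Beurling inequality,
$$\|m\|_{\ell^1}\lesssim\|\hat m\|_{L^2}+\|\hat m\|_{L^2}^{1/2}\|\hat m'\|_{L^2}^{1/2},$$
now bounds each piece by a constant. Summing over the pieces proves (d). ∎
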